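\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Boundary layers in non-resistive MHD]{The Prandtl expansion and global boundary layers for non-resistive MHD in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional viscous, non-resistive MHD equations with a no-slip wall. The magnetic field is tangent to the wall and its horizontal component is positive. We prove that the Prandtl expansion holds in $L^\infty$ as long as the outer flow is smooth and the layer is regular and sub-Alfv\'enic. No analyticity, monotonicity or smallness is required. We also construct global Sobolev solutions of the boundary layer equations near magnetic shear layers of any size. For these layers the expansion holds on every bounded time interval. Both proofs pair a cancellation along magnetic lines with a good unknown that transfers viscous dissipation to the magnetic field.
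\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In a viscous fluid of infinite conductivity, the magnetic lines move with the particles and diffusion acts on the velocity alone. In $\Omega=\mathbb T\times\mathbb R_+$, with viscosity $\eps^2$, the motion obeys
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\bm u+\bm u\cdot\nabla\bm u-\bm B\cdot\nabla\bm B+\nabla p=\eps^2\Delta\bm u,\\
&\p_t\bm B+\bm u\cdot\nabla\bm B-\bm B\cdot\nabla\bm u=0,\qquad \nabla\cdot\bm u=\nabla\cdot\bm B=0,\\
&\bm u|_{y=0}=0,\qquad B_2|_{y=0}=0.
\end{aligned}\right.
\end{equation}
The formal limit $(\bm u^0,\bm B^0,p^0)$ solves the ideal system with $u^0_2=B^0_2=0$ on the wall. We call it an \emph{outer flow} on $[0,T]$ if
\[
(\bm u^0,\bm B^0-\bm e_1)\in C^\infty([0,T];H^\infty(\Omega)),\qquad \inf B_1^0>0,
\]
and we put $(u_e,b_e)=(u_1^0,B_1^0)|_{y=0}$. Prandtl's ansatz corrects the slip $u_e$ in the variable $Y=y/\eps$ by a solution of
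\begin{equation}\label{blY}
\left\{\begin{aligned}
&(\p_t+u\p_x+v\p_Y-\p_Y^2)u+\p_xp^0|_{y=0}=(b\p_x+g\p_Y)b,\\
&(\p_t+u\p_x+v\p_Y)b=(b\p_x+g\p_Y)u,\qquad \p_xu+\p_Yv=\p_xb+\p_Yg=0,\\
&(u,v,g)|_{Y=0}=0,\qquad \lim_{Y\to\infty}(u,b)=(u_e,b_e).
\end{aligned}\right.
\end{equation}
When $b>0$, the flux $\eta=\int_0^Yb\,dY'$ can replace $Y$, and the equations become
\begin{equation}\label{bl}
\begin{aligned}
&\p_tu+u\p_xu-b\p_xb+\p_xp^0|_{y=0}=b\p_\eta(b\p_\eta u),\\
&\p_tb+u\p_xb-b\p_xu=0.
\end{aligned}
\end{equation}
We address two questions. Does the ansatz describe the solutions of \eqref{mhd} for non-analytic data? Can the layer persist for all time?

{\bf Notations.} We write $\norm\cdot$ for the $L^2$ norm in $(x,\eta)\in\Omega$. For $0\le\eps\le1$ let
\[
D=(\eps\p_x,\p_\eta),\qquad \norm q_n^2=\sum_{j\le n}\norm{\p_x^jq}^2,\qquad \norm q_{n,k}^2=\sum_{i\le k}\norm{D^iq}_n^2 .
\]
In statements about the layer we take $\eps=0$. The space $\mathcal H^k$ consists of the functions with $\norm q_{n,k}<\infty$ for all $n$. This smoothness is only qualitative, since every constant below involves finitely many derivatives. By $\norm q_{L^8H^n}$ we mean the $L^8(0,T)$ norm of $\norm q_n$. Finally, $\mathcal X_T$ is the space of pairs $(q,r)$ with initial values in $\mathcal H^2$ and
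\[
q,\ \p_tr\in L^8(0,T;\mathcal H^2),\qquad \p_tq\in L^8(0,T;\mathcal H^0).
\]

Put $(\tilde u,\tilde b)=(u-u_e,b-b_e)$. A layer is \emph{regular} if $(\tilde u,\tilde b)\in\mathcal X_T$, and \emph{localized} if $\langle\eta\rangle(\tilde u,\tilde b)\in\mathcal X_T$, where $\langle\eta\rangle=1+\eta$. It is \emph{sub-Alfv\'enic} if $\inf(b-|u|)>0$.

\begin{theorem}\label{th1}
Let an outer flow and a regular sub-Alfv\'enic layer be given on $[0,T]$. Take for \eqref{mhd} the data given by the ansatz \eqref{ansatz} at $t=0$. (They equal $(\bm u^0,\bm B^0)|_{t=0}$ if $(\tilde u,\tilde b)|_{t=0}=0$.) Then for small $\eps$ there is a unique solution with $(\bm u^\eps,\bm B^\eps-\bm e_1)\in L^\infty(0,T;H^1\cap W^{1,\infty})$, and
\begin{equation}\label{exp}
\sup_{[0,T]\times\Omega}\Big|(\bm u^\eps-\bm u^0,\ \bm B^\eps-\bm B^0)-(\tilde u\,\bm e_1,\ \tilde b\,\bm e_1)\big|_{Y=y/\eps}\Big|\longrightarrow0\quad\text{as }\eps\to0.
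\end{equation}
If the layer is localized, the left side is at most $C\eps^{1/2}$.
\end{theorem}

\begin{theorem}\label{th2}
Let $(u_e,b_e)=(0,1)$. Let the data of \eqref{bl} satisfy $u_{in},b_{in}-1\in\mathcal H^2$, $\inf b_{in}>0$, and $u_{in}=\p_xb_{in}=0$ at $\eta=0$. Define $b_s(\eta)$ by $b_s^{-1}=\frac1{2\pi}\int_{\mathbb T}b_{in}^{-1}dx$, and suppose that
\[
M^{-1}\le b_s\le M,\qquad \langle\eta\rangle|b_s'|\le M .
\]
There are $\delta_0,C>0$, depending only on $M$, such that if
\[
\delta:=\norm{(u_{in},\,b_{in}/b_s-1)}_{12,2}\le\delta_0,
\]
then \eqref{bl} has a unique global regular sub-Alfv\'enic solution. With $f=b/b_s-1$, it satisfies
\[
\sup_{t\ge0}\big(\norm{(u,f)}_{12}+\norm{\p_\eta u}_{11}+\norm{\p_\eta^2f}_{11}\big)\le C\delta,\qquad \lim_{t\to\infty}\norm{(u,f)(t)}_{L^\infty}=0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} Let $\bm u_{in},\bm B_{in}-\bm e_1\in H^\infty(\Omega)$ be divergence free, satisfy the boundary conditions in \eqref{mhd}, and have $\inf B_{in,1}>0$. Then the solutions of \eqref{mhd} with these data exist on an interval independent of small $\eps$, and \eqref{exp} holds there with error $O(\eps^{1/2})$.

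{\rm(ii)} For the layers of Theorem \ref{th2} and the outer flow $(0,\bm e_1)$, the expansion \eqref{exp} holds for every $T>0$. The error is $O(\eps^{1/2})$ if $\langle\eta\rangle(u_{in},b_{in}-1)\in\mathcal H^2$.
\end{corollary}

\begin{remark}
Part (i) needs neither smallness nor higher compatibility conditions. In Theorem \ref{th2}, the wall condition on $b_{in}$ is necessary for $f\to0$, because $b$ is independent of $t$ on the wall. We do not claim that \eqref{exp} is uniform in $T$, and we do not treat layers in which $|u|$ reaches $b$.
\end{remark}

Let us place these results in the literature. For the Navier--Stokes equations, the expansion holds for analytic data \cite{SC}, for vorticity initially away from the wall \cite{Mae}, and near suitable shear layers in Gevrey classes \cite{GMM}. It can fail in Sobolev spaces \cite{Gre,GN}.

When viscosity and resistivity are comparable, Liu, Xie and Yang showed that a tangential field gives local Sobolev well-posedness of the layer \cite{LXY1}. They also justified the expansion for a short time, under high order compatibility conditions \cite{LXY2}. Small global resistive layers were studied by Liu and Zhang \cite{LZ} in analytic spaces, and by Li, Xu and Yang \cite{LiXuYang} in Sobolev spaces. In three dimensions the layer equations can be linearly ill-posed \cite{ZW}.

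Without resistivity, Liu, Wang, Xie and Yang \cite{LWXY} proved local Sobolev well-posedness of the layer equations. The inviscid limit is known for a field transverse to the wall \cite{LXY3,CLX}, where no layer of order one appears. Conditional criteria covering large magnetic Prandtl numbers are given in \cite{NTTZ}. At fixed viscosity, global small solutions are constructed in \cite{LinXZ,RXZ,CHZ}, among other works. To our knowledge, for a tangential field the expansion was open in Sobolev spaces even for a short time, and so was the global Sobolev theory of \eqref{blY}.

Section \ref{s2} explains the method and states the a priori estimate, which is proved in Sections \ref{s3} and \ref{s4}. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s5} and \ref{s6}. The appendices derive the equations for the auxiliary functions.

\section{A priori estimate}\label{s2}

\subsection{Cancellation mechanism and good unknowns}

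Like \cite{LiXuYang}, we use two sets of unknowns at once. The first cancels the loss of tangential derivatives. The second is suggested by the linear equations and has better damping. No theorem of \cite{LiXuYang} is used.

To leading order, the unknowns of the first kind in \cite{LXY1,LiXu,LiXuYang} are derivatives along magnetic lines. The magnetic flux served as a coordinate for the layer in \cite{LXY1}, and we use it for the full system. Write $\bm B=(\p_y\psi,-\p_x\psi)$ with $\psi|_{y=0}=0$, and set $\eta=\psi/\eps$. If $B_1>0$, the magnetic lines are graphs $y=\eps h(t,x,\eta)$. Let $\eps\phi(t,x,\eta)$ be the stream function of $\bm u$, with the same conventions. Put
\[
\bm W=(\bm\alpha,\bm\gamma)=(D\phi,Dh),\qquad \rho=\bm\gamma_2 .
\]
Then
\begin{equation}\label{back}
\bm B=\rho^{-1}(1,\bm\gamma_1),\qquad \bm u=\bm\alpha_2\bm B-(0,\bm\alpha_1).
\end{equation}
Introduce the following functions of $\bm W$:
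\[
A=\begin{pmatrix}\rho&-\bm\gamma_1\\-\bm\gamma_1&(1+\bm\gamma_1^2)/\rho\end{pmatrix},\qquad a=\frac A\rho,\qquad U=\frac{\bm\alpha_2}\rho,\qquad c=\rho^{-2}-U^2 .
\]
By Appendix \ref{appA}, system \eqref{mhd} is equivalent to
\begin{equation}\label{sys}
\p_t\bm\gamma+\p_x\bm\alpha=0,\qquad D\cdot\mathcal J[\bm W]=0,\qquad \bm\alpha|_{\eta=0}=0,
\end{equation}
where
\[
\mathcal J[\bm W]=A\big(\p_t\bm\alpha+2U\p_x\bm\alpha+c\,\p_x\bm\gamma-D\bm\omega\big),\qquad \bm\omega=a:(D\bm\alpha-UD\bm\gamma).
\]
For $\eps=0$, $\bm\alpha=(0,u/b)$ and $\bm\gamma=(0,1/b)$, the equations \eqref{bl} read $\p_t\bm\gamma+\p_x\bm\alpha=0$ and $\mathcal J=(0,-\p_xp^0|_{y=0})$. One estimate will therefore serve both problems.

The inviscid part of \eqref{sys} is symmetrizable. The difficulty is the term $UD\bm\gamma$ in $\bm\omega$, because $\bm\gamma$ has no diffusion. This is where the second unknown enters. For the linear layer equations $u_t-f_x=u_{YY}$, $f_t=u_x$, with $u=f=0$ on the wall,
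\[
\frac12\frac d{dt}\big(\norm{f_{YY}-u_x}^2+\norm{f_x}^2\big)+\norm{f_{xY}}^2=0 .
\]
Thus $f_{YY}-u_x$ reveals a dissipation of the field. It is an analogue of the effective velocity in \cite{BD} and of the auxiliary variable in \cite{LLZ}. For \eqref{sys} we use it with a weight vanishing at the wall, which eliminates the pressure. This suffices because $U$ vanishes there too. The total dissipation then turns out to be positive under the sub-Alfv\'enic condition.

\subsection{Methodology and statement of the a priori estimate}

We use bounds of the form
\begin{equation}\label{B}
\begin{aligned}
&\norm{\p_x^j(\bm W,D\bm W)}_{L^\infty}+\norm{\p_x^jD^2\bm\gamma}_{L^\infty_xL^2_\eta}\le C,\\
&\norm{\p_x^j(\p_t\bm\alpha,D^2\bm\alpha)}_{L^\infty+L^\infty_xL^2_\eta}\le\lambda(t),\qquad \lambda\ge1,\quad\norm\lambda_{L^8(0,T)}\le C .
\end{aligned}
\end{equation}
A \emph{reference state} is a pair $\bm W^a=(\alpha^a,\gamma^a)=(D\phi^a,Dh^a)$ with the following properties: $\phi^a,h^a,\alpha^a$ vanish at $\eta=0$; $\p_t\gamma^a+\p_x\alpha^a=0$; $\inf\gamma_2^a>0$; and \eqref{B} holds for each $j$.

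Let $\G=\{D\chi\in L^2:\chi|_{\eta=0}=0\}$. Given $R\in L^8(0,T;\mathcal H^0)$, we seek $\bm W=\bm W^a+W$ with $W=(\alpha,\gamma)\in\G\times\G$ and
\begin{equation}\label{dif}
\p_t\gamma+\p_x\alpha=0,\qquad \mathcal J[\bm W]-\mathcal J[\bm W^a]+R\perp\G,\qquad\alpha|_{\eta=0}=0 .
\end{equation}
If $D\cdot\mathcal J[\bm W^a]=D\cdot R$, this implies \eqref{sys}. The structural condition is
\begin{equation}\label{S}
\rho\ge\theta,\qquad \rho|U-V|\le1-\theta,\qquad V=V^0(t,x,\eps\eta).
\end{equation}
Here $0<\theta\le\frac12$, and $V^0(t,x,\psi)$ is bounded with all its derivatives and vanishes near $\psi=0$.

\begin{definition}
With $\varpi=\min(\eta,1)$, let
\begin{align*}
\E&=\norm W_N^2+\norm{DW}_{N-1}^2+\norm{\varpi D^2\gamma}_{N-1}^2+\norm{D^2\gamma}_{N-2}^2,\\
\mathcal D&=\norm{D\alpha}_N^2+\norm{\varpi D\gamma}_N^2,\qquad \mathcal P=\norm{(\p_t\alpha,D^2\alpha)}_{N-1},\qquad \F=\E+\mathcal D+\mathcal P^2,\\
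\tn W_N&=\norm{W(0)}_{N,2}+\sup_{[0,T]}\E^{1/2}+\norm{\mathcal P}_{L^8(0,T)} .
\end{align*}
\end{definition}

\begin{theorem}[A priori estimate]\label{apriori}
Let $0\le\eps\le1$ and $N\ge10$. Suppose that $W\in\mathcal X_T$ solves \eqref{dif}, that $\tn W_{N-1}\le K$, and that $\bm W$ satisfies \eqref{S}. Then
\[
\tn W_N\le CI_N,\qquad I_N:=\norm{W(0)}_{N,2}+\norm R_{L^8H^N}.
\]
The constant depends on $N,K,\theta,V^0$, an upper bound for $T$, and finitely many bounds for $\bm W^a$. It is independent of $\eps$.
\end{theorem}

\subsection{Anisotropic inequalities}

We freely use $H^1(\mathbb T)\subset L^\infty(\mathbb T)$ and
\begin{gather}
\norm q_{L^2_xL^\infty_\eta}^2\le2\norm q\,\norm{\p_\eta q},\label{sob}\\
\sup_{[0,T]}\norm{Dq}_{L^2_xL^\infty_\eta}\lesssim\norm{q(0)}_{0,2}+\norm{(\p_tq,D^2q)}_{L^8H^0}.\label{trace}
\end{gather}
For \eqref{trace}, note that $\norm{Dq}_{L^2_xL^\infty_\eta}\lesssim\norm q^{1/4}\norm q_{0,2}^{3/4}$. The right side of \eqref{trace} controls $q(t)$ in the real interpolation space of exponent $7/8$ between these two norms, and $7/8>3/4$.

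Under the hypotheses of Theorem \ref{apriori}, it follows that $\bm W$ satisfies \eqref{B} for $j\le N-4$. In particular $A$ and $a$ are uniformly elliptic, and
\begin{equation}\label{van}
|U|+|V|\lesssim\varpi .
\end{equation}

\section{Preliminary lemmas}\label{s3}

\begin{lemma}\label{ell}
Let $a$ be uniformly elliptic with $a,Da$ bounded, and let $\xi\in\G$. Then
\begin{gather*}
\norm{D\xi}\lesssim\norm{a:D\xi},\qquad \norm{\varpi D\xi}\lesssim\norm{\varpi\,a:D\xi}+\norm\xi,\\
\norm{\varpi D^2\xi}\lesssim\norm{\varpi D(a:D\xi)}+\norm{D\xi},
\end{gather*}
provided $\xi\in\mathcal H^1$ in the first line and $\xi\in\mathcal H^2$ in the second.
\end{lemma}

\begin{proof}
For a symmetric matrix $H$ we have $(a:H)^2=|a^{1/2}Ha^{1/2}|^2+2\det a\det H$. Take $H=D\xi$, divide by $\det a$, and use
\[
\det D\xi=D_1(\xi_1D_2\xi_2)-D_2(\xi_1D_1\xi_2).
\]
The integral of this expression is zero, since $\xi_1=0$ on the wall. Its integral against $\varpi^2$ is $O(\norm\xi\norm{\varpi D\xi})$, with no boundary condition needed. This gives the first line. Applying the weighted bound to $D_i\xi$ gives the second.
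\end{proof}

\begin{lemma}\label{par}
Let $\bm\gamma=Dh$, with $h|_{\eta=0}=0$, satisfy its bounds in \eqref{B} for $j\le2$. Assume $\rho\ge\theta$ and $|\p_t\bm\gamma|\le C$. For $0\le\mu\le1$, the problem
\[
A\big(\p_tq-\mu\p_x^2q-D(a:Dq)\big)-F\perp\G,\qquad q\in\G,\qquad q|_{\eta=0}=0
\]
is uniquely solvable for initial values satisfying the two constraints. Uniformly in $\eps$ and $\mu$,
\[
\norm{(\p_tq,D^2q,\mu\p_x^2q)}_{L^8H^0}\lesssim\norm F_{L^8H^0}+\norm{q(0)}_{0,2}+\mu\norm{q(0)}_2 .
\]
\end{lemma}

\begin{proof}
First freeze $\bm\gamma$ in time, and give $\G$ the inner product $\int Aq\cdot\zeta$. By Lemma \ref{ell}, the form
\[
\int\rho^{-1}\,D\cdot(Aq)\,D\cdot(A\zeta)+\mu Aq_x\cdot\zeta_x+Aq\cdot\zeta,\qquad q=\zeta=0\ \text{ at }\eta=0,
\]
is closed. It defines a self-adjoint operator $\mathcal S\ge1$. We claim that
\begin{equation}\label{dom}
\norm q_{0,2}+\mu\norm{q_{xx}}\lesssim\norm{\mathcal Sq}.
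\end{equation}
Testing with $q$ and, through difference quotients, with $-\mu q_{xx}$ bounds $\norm q_{0,1}$ and $\mu\norm{q_{xx}}$. The $\mu$ term can then be treated as a source.

If $\eps=0$, the equation gives $D^2q$ directly. If $\eps>0$, write $q=D\chi$ and pass to the variables $(x/\eps,h)$. The equation becomes the Stokes problem
\[
\Delta^2\chi=\nabla\cdot F',\qquad \chi=\nabla\chi=0\ \text{ on the wall},\qquad \norm{F'}_{L^2}\lesssim\norm{\mathcal Sq}_{L^2}.
\]
The classical estimate $\norm{\nabla^3\chi}_{L^2}\lesssim\norm{F'}_{L^2}$ (see \cite{Ukai}) holds for each horizontal Fourier mode. By scaling, its constant is independent of the mode and of the period. Moreover
\[
|D^2q|\lesssim|\nabla^3\chi|+|Dq|+(1+|D^2\bm\gamma|)|q| .
\]
Together with \eqref{sob}, this proves \eqref{dom}.

By de Simon's theorem \cite{dS}, a nonnegative self-adjoint operator has maximal $L^8$ regularity with a universal constant: $\p_tq$ and $\mathcal Sq$ are bounded in $L^8$ by $\p_tq+\mathcal Sq$ when $q(0)=0$. Subtracting $q(0)$ reduces to this case. The operator in the statement differs from the frozen one by terms bounded by $\norm q_{0,1}$, and by top order terms with coefficients $O(|t-t_0|)$. Both are absorbed on intervals of a fixed small length, and we iterate.
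\end{proof}

We now assume the hypotheses of Theorem \ref{apriori}. A superscript $a$ denotes evaluation at $\bm W^a$. Put $\omega=\bm\omega-\bm\omega^a$. Applying $\p_x^n$ to \eqref{dif} gives
\begin{equation}\label{eqn}
\begin{aligned}
&A\big(\p_t\p_x^n\alpha+2U\p_x^{n+1}\alpha+c\,\p_x^{n+1}\gamma-D\p_x^n\omega\big)+F_n+\p_x^nR\perp\G,\\
&\p_x^n\omega=a:(D\p_x^n\alpha-UD\p_x^n\gamma)+G_n,
\end{aligned}
\end{equation}
where
\begin{align*}
F_0&=(A-A^a)(\alpha^a_t-D\bm\omega^a)+2(UA-U^aA^a)\alpha_x^a+(cA-c^aA^a)\gamma^a_x,\\
G_0&=(a-a^a):D\alpha^a-(Ua-U^aa^a):D\gamma^a,\\
F_n&=[\p_x^n,A](\alpha_t-D\omega)+2[\p_x^n,UA]\alpha_x+[\p_x^n,cA]\gamma_x+\p_x^nF_0,\\
G_n&=[\p_x^n,a]:D\alpha-[\p_x^n,Ua]:D\gamma+\p_x^nG_0 .
\end{align*}

\begin{lemma}\label{com}
For $n\le N$ we can write $F_n=F_n'+F_n''$ with
\[
\norm{G_n}\lesssim\E^{1/2},\qquad\norm{F_n''}_{L^2_xL^1_\eta}\lesssim\lambda\E^{1/2},\qquad \norm{(F_n',\varpi F_n'',\varpi DG_n)}\lesssim\lambda\F^{1/2}.
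\]
For $n\le N-1$,
\[
\norm{(F_n,DG_n)}\lesssim\lambda\E^{1/2}+\norm{(\alpha_t,D^2\alpha)}_{n-1},
\]
where the last term is absent if $n=0$.
\end{lemma}

\begin{proof}
By the Leibniz and Taylor formulas, each term is a bounded function times a product of derivatives of $\bm W^a$ and $W$. At least one factor comes from $W$. Assign order one to $D$, order two to $\p_t$, and order zero to $\p_x$. The total order is at most two, and it is one in $G_n$.

Single out the factor from $W$ with the most $x$-derivatives, say $j$. Every other factor from $W$ has at most $(N+1)/2\le N-4$ of them. Hence \eqref{B} applies to all remaining factors.

{\it The selected factor has order two.} The others are bounded and $j\le n-1$. If the factor comes from $\alpha$, it is controlled by $\norm{(\alpha_t,D^2\alpha)}_{n-1}$. If it is $D^2\p_x^j\gamma$ with $j\le N-2$, it is controlled by $\E^{1/2}$. If $j=N-1$, it carries either the weight $\varpi$ in the statement or, in $F_N$, the undifferentiated coefficient $U$. By \eqref{van} it is again controlled by $\E^{1/2}$.

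{\it It has order one.} The others are bounded. We have $j\le N-1$, except in $DG_N$, where $\norm{\varpi DW}_N\lesssim\F^{1/2}$ applies.

{\it It has order zero.} Then $j\le n$. The term is $O(\lambda\E^{1/2})$ in $L^2$, and $O(\E^{1/2})$ in $G_n$, unless another factor has order two and is only bounded in $L^\infty_xL^2_\eta$. In that case, if $j\le N-1$, use $\norm{\p_x^jW}_{L^2_xL^\infty_\eta}\lesssim\E^{1/2}$. If $j=N$, use $\norm{\varpi\p_x^NW}_{L^2_xL^\infty_\eta}\lesssim\F^{1/2}$. The terms of $F_N$ of this last kind form $F_N''$, and their $L^2_xL^1_\eta$ bound follows from Cauchy--Schwarz.
\end{proof}

\section{Estimate on the auxiliary functions $\xi$ and $\Theta$}\label{s4}

Fix $1\le n\le N$ and let $\xi=-\p_x^{n-1}\gamma=D\chi$, with $\chi|_{\eta=0}=0$. Then $\xi_t=\p_x^n\alpha$ and $\xi_x=-\p_x^n\gamma$. Set
\[
\Box\xi=\xi_{tt}+2U\xi_{tx}-c\,\xi_{xx},\qquad P_1=a:D\xi_t,\qquad P_2=a:D\xi_x,\qquad P=P_1+UP_2 .
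\]
Then \eqref{eqn} reads
\begin{equation}\label{wave}
A\big(\Box\xi-D(P+G_n)\big)+F_n+\p_x^nR\perp\G .
\end{equation}
By \eqref{van}, $\norm{(P,P_1,\varpi P_2)}\lesssim\F^{1/2}$. All errors will be bounded by
\[
\mathcal R=\E^{1/2}\big(\lambda\F^{1/2}+\norm R_N\big).
\]
The first energy is of the type introduced by Frieman and Rotenberg \cite{FR}.

\begin{proposition}\label{p1}
Let $\dot\xi=\xi_t+V\xi_x$, $\kappa=\rho^{-2}-(U-V)^2$, and
\[
E_n'=\frac12\int\big(A\dot\xi\cdot\dot\xi+\kappa A\xi_x\cdot\xi_x\big)+\int\xi_1A\xi_t\cdot\nabla V^0 .
\]
Then $\frac d{dt}E_n'+\int\rho P\big(P-(U-V)P_2\big)=O(\mathcal R)$.
\end{proposition}

\begin{proof}
Test \eqref{wave} with
\[
\zeta=D(\chi_t+V\chi_x)=\dot\xi+\xi_1\nabla V^0 .
\]
This field vanishes on the wall, and $\norm\zeta\lesssim\E^{1/2}$, $\norm\zeta_{L^2_xL^\infty_\eta}\lesssim\F^{1/2}$. By Lemma \ref{com}, the sources contribute $O(\mathcal R)$.

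We have $\Box\xi=\dot\xi_t+(2U-V)\dot\xi_x-\kappa\xi_{xx}+O(|\xi_x|)$. Integrating by parts in $x$ and using the product rule in $t$ gives
\[
\int A\Box\xi\cdot\zeta=\frac d{dt}E_n'-\frac12\int\kappa_tA\xi_x\cdot\xi_x+O(\E).
\]
Here $|\kappa_t|\lesssim1+\varpi|\p_t\bm\alpha|$. By \eqref{B} and \eqref{sob}, the middle term is $O(\mathcal R)$.

The viscous term equals $\int(P+G_n)\,D\cdot(A\zeta)$. Since $D\cdot(A\zeta)-\rho(P_1+VP_2)$ is $O(\E^{1/2})$ in $L^2$, the claim follows.
\end{proof}

Choose a smooth $\varphi(\eta)\le2^{-1/2}$ that equals $2^{-1/2}$ for $\eta\ge1/L$ and satisfies $L\eta/2\le\varphi\le L\eta$ for $\eta\le1/L$. By \eqref{S} and \eqref{van}, we can fix $L$ so large that
\begin{equation}\label{key}
\rho|U-V|\le2(1-\theta)\,\varphi\sqrt{1-\varphi^2}\qquad\text{everywhere}.
\end{equation}
Note that $\varphi\simeq\varpi$. Define $\Xi=a:D\xi$ and $\Theta=\varphi\Xi$.

\begin{proposition}\label{p2}
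Let $E_n''=\frac12\int AD\Theta\cdot D\Theta-\int A\xi_t\cdot D(\varphi\Theta)$. Then
\[
\frac d{dt}E_n''+\int\rho\varphi^2\big(\rho^{-2}P_2^2-P^2\big)=O(\mathcal R).
\]
\end{proposition}

\begin{proof}
Test \eqref{wave} with $-\zeta$, where now $\zeta=D(\varphi^2\Xi)\in\G$. Since $\norm{\zeta/\varpi}\lesssim\E^{1/2}$, Lemma \ref{com} shows that $F_n$, $DG_n$ and $\p_x^nR$ contribute $O(\mathcal R)$.

{\it Step 1 (viscous term).} Let $q=\Xi_t+U\Xi_x$. Then $q-P=(a_t+Ua_x):D\xi$, so we may replace $P$ by $q$ at the cost $O(\E)$. Because $\Theta$ vanishes on the wall,
\[
\int ADq\cdot\zeta=\int AD(\varphi q)\cdot D\Theta-\int q\,\big[AD\varphi\cdot D\Theta+D\cdot(\Theta AD\varphi)\big].
\]
The last integral is $O(\mathcal R)$. Moreover $\varphi q=\Theta_t+U\Theta_x$ and $\norm{\Theta_x}\lesssim\F^{1/2}$. Hence the first integral on the right equals $\frac12\frac d{dt}\int AD\Theta\cdot D\Theta+O(\mathcal R)$.

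{\it Step 2 (wave terms).} Move one $t$ or $x$ derivative onto $\zeta$, and then move $D$ back. The weight $\varphi^2$ removes the boundary terms. Up to $O(\E^{1/2})$ in $L^2$, we have $\Xi_t=P_1$, $\Xi_x=P_2$, $D\cdot(A\xi_t)=\rho P_1$ and $D\cdot(A\xi_x)=\rho P_2$. Thus, up to $O(\mathcal R)$,
\begin{align*}
-\int A\xi_{tt}\cdot\zeta&=-\frac d{dt}\int A\xi_t\cdot\zeta-\int\rho\varphi^2P_1^2,\\
-\int A(2U\xi_{tx}-c\,\xi_{xx})\cdot\zeta&=\int\rho\varphi^2\big(cP_2^2-2UP_1P_2\big).
\end{align*}
Add these to Step 1 and recall that $c=\rho^{-2}-U^2$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{apriori}]
{\it Step 1 (dissipation).} The two propositions together have the dissipation density
\[
\rho\big[(1-\varphi^2)P^2-(U-V)PP_2+\rho^{-2}\varphi^2P_2^2\big].
\]
By \eqref{key} and \eqref{van}, it dominates a multiple of $P_1^2+\varpi^2P_2^2$. By Lemma \ref{ell}, the sum of its integrals over $n$ is at least $c_0\mathcal D-C\E$ for some $c_0>0$.

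{\it Step 2 (coercivity).} In the cross term of $E_n''$ write $\xi_t=\dot\xi-V\xi_x$. After moving $D$, the part containing $V$ has the leading term $\int\rho V\varphi^2\Xi\,\Xi_x=O(\norm\Xi^2)$. Therefore
\[
\int A\xi_t\cdot D(\varphi\Theta)=\int\varphi A\dot\xi\cdot D\Theta+O\big(\norm{D\xi}\,\norm{(\xi_t,\xi_x,D\xi)}\big).
\]
Since $\varphi\le2^{-1/2}$ and $\kappa\gtrsim1$, Lemma \ref{ell} gives
\[
E_n'+E_n''\ge c_0\norm{(\xi_t,\xi_x,\varpi D^2\xi)}^2-C\norm\xi_{0,1}^2 .
\]
For a large constant $C_*$ we thus have
\[
E:=\sum_{n=1}^N(E_n'+E_n'')+C_*\norm W_{N-1,1}^2+\norm{D^2\gamma}_{N-2}^2\simeq\E .
\]
The two added terms have time derivative $O(\mathcal R+\mathcal P^2)$. This follows from $\gamma_t=-\alpha_x$ and, for $D\alpha$, from an integration by parts. By Young's inequality,
\begin{equation}\label{ode}
\frac d{dt}E\lesssim\lambda^2\E+\mathcal P^2+\norm R_N^2 .
\end{equation}

{\it Step 3 (normal derivatives of $\alpha$).} Apply Lemma \ref{par} to $q=\p_x^n\alpha$ in \eqref{eqn}, successively for $n=0,\dots,N-1$. By \eqref{van}, the term $D(Ua:D\p_x^n\gamma)$ is $O(\E^{1/2})$ in $L^2$. The same is true of $\p_x^{n+1}W$. With Lemma \ref{com} we get
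\[
\norm{\mathcal P}_{L^8(0,t)}\lesssim I_N+\norm{\lambda\E^{1/2}}_{L^8(0,t)} .
\]
Integrating \eqref{ode} now gives $\E(t)^4\lesssim I_N^8+\int_0^t\lambda^8\E^4$. Gronwall's lemma completes the proof.
\end{proof}

\begin{proposition}\label{exist}
Suppose that $\bm W^a$ satisfies \eqref{S}. Let $W(0)$ have components in $\G\cap\mathcal H^2$, with $\alpha(0)=0$ on the wall. If $I_{10}$ is small, then \eqref{dif} has a unique solution $W\in\mathcal X_T$. It satisfies $\tn W_{10}\le CI_{10}$, and \eqref{S} holds with $\theta/2$. The constants are uniform in $\eps\in[0,1]$ and remain valid when $T$ decreases.
\end{proposition}

\begin{proof}
Replace $\p_tW$ in \eqref{dif} by $\p_tW-\mu\p_x^2W$, with $\mu>0$. The heat semigroup in $x$ then expresses $\gamma$ through $\alpha$. On $[0,\tau]$, the part of $\gamma$ due to $\alpha$ satisfies
\[
\sup_t\big(\norm\gamma_{10,2}+\norm\gamma_{11}\big)\le C_\mu\tau^{3/8}\big\Vert\norm\alpha_{10,2}+\norm\alpha_{12}\big\Vert_{L^8(0,\tau)} .
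\]
Freeze $A$ and $a$ at $t=0$, and apply Lemma \ref{par} to $\p_x^j\alpha$ for $j\le10$. The remaining terms either are of lower order or have coefficients that vanish with $\tau$. So the equation for $\alpha$ is a contraction for small $\tau$. It depends smoothly on $x$-translations of $(W(0),\bm W^a,R)$, and hence its fixed point is smooth in $x$.

The a priori estimate is uniform in $\mu$. Indeed, the chain rule adds only one term to \eqref{ode}, namely $\mu$ times the derivative of $E$ in the direction $W_{xx}$. Write $E=\mathfrak q(W)$, where $\mathfrak q$ is a nonnegative quadratic form whose coefficients have two bounded $x$-derivatives. The added term equals $-2\mu\,\mathfrak q(W_x)+O(\mu\E)$, so it is harmless. Lemma \ref{par} is uniform in $\mu$ as well.

Now bootstrap on the smallness of $\tn W_{10}$, which keeps \eqref{S} valid with $\theta/2$. Theorem \ref{apriori}, used for $N=10,11,\dots$ in turn, extends the solution to $[0,T]$ and bounds all its norms uniformly as $\mu\to0$. Local compactness yields a solution for $\mu=0$. For uniqueness, take one solution as the reference state, with $R=0$, and apply Theorem \ref{apriori} to the difference.
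\end{proof}

\section{Justification of the expansion}\label{s5}

Let $\bm W^0(t,x,\psi)=(\alpha^0,\gamma^0)$ represent the outer flow through \eqref{back}. Its wall value is $\bm W^e=((0,m_e),(0,\rho_e))$, with $m_e=u_e/b_e$ and $\rho_e=1/b_e$. For a layer, put
\[
\tilde m=\frac ub-m_e,\qquad\tilde\rho=\frac1b-\rho_e,\qquad\tilde W=\big((0,\tilde m),(0,\tilde\rho)\big).
\]

\begin{lemma}\label{loc}
Let $(\tilde u,\tilde b)|_{t=0}\in\mathcal H^2$ be sub-Alfv\'enic data with $u=0$ on the wall. Then \eqref{bl} has a unique regular sub-Alfv\'enic solution for a short time. If $\langle\eta\rangle(\tilde u,\tilde b)|_{t=0}\in\mathcal H^2$, then the solution is localized as long as it is regular and sub-Alfv\'enic.
\end{lemma}

\begin{proof}
Take $\eps=0$, so that $V=0$. Let $\vartheta(\eta)$ be a cutoff equal to $1$ near $0$. Define a reference state by
\[
\alpha_2^a=(u/b)|_{t=0}+(1-\vartheta)\big(m_e(t)-m_e(0)\big),\qquad \gamma_2^a=b^{-1}|_{t=0}-\int_0^t\p_x\alpha_2^a .
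\]
Its residual $R=\mathcal J[\bm W^a]+(0,\p_xp^0|_{y=0})$ is bounded in $\mathcal H^0$. So $I_{10}\to0$ as $T\to0$, and Proposition \ref{exist} applies.

For the second claim, use the reference state $\bm W^e+\vartheta\tilde W$, whose residual has compact support. By Taylor's formula, \eqref{dif} is a linear system for $W$ with coefficients that obey \eqref{B} for all $j$. Multiply it by $\Lambda=\langle\eta\rangle/\langle\iota\eta\rangle$, where $\iota>0$. Then $\Lambda W$ solves the same system, with two changes. The term $-\Lambda'a_{22}(\alpha_2-U\gamma_2)$ is added to $G_0$, and $(0,\Lambda'A_{22}\omega)$ is added to $F_0$. Since $|\Lambda'|+|\Lambda''|\lesssim\Lambda$, these terms satisfy the bounds of Lemma \ref{com} for $\Lambda W$. Section \ref{s4} therefore bounds $\Lambda W$ uniformly in $\iota$. Let $\iota\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\it Step 1 (the ansatz).} Put $\mathcal Kq=\eps\int_0^\eta e^{-\eps(\eta-\eta')}q(\eta')\,d\eta'$ and
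\[
\mathcal Lq=D(\eps^{-1}\mathcal Kq)=(0,q)+(\p_x\mathcal Kq,-\mathcal Kq).
\]
Young's inequality gives, in the variable $\eta$,
\[
\norm{\mathcal Kq}_{L^2}\le\min\big(\norm q_{L^2},\,\eps^{1/2}\norm q_{L^1}\big),\qquad\norm{\mathcal Kq}_{L^\infty}\le\eps^{1/2}\norm q_{L^2}.
\]
By density, $\mathcal Kq\to0$ in $L^2$ for each $q\in L^2$. Also $\p_\eta\mathcal Kq=\eps(q-\mathcal Kq)$. Define
\begin{equation}\label{ansatz}
\bm W^a=\bm W^0(t,x,\eps\eta)+(\mathcal L\tilde m,\mathcal L\tilde\rho).
\end{equation}
This is a reference state, with bounds uniform for small $\eps$. Its value at $t=0$ defines the data through \eqref{back}.

Let $V^0=(1-\vartheta(\psi/\psi_0))\,U(\bm W^0)$, where $0\le\vartheta\le1$ is the cutoff above and $\psi_0$ is small. Where this cutoff equals $1$, we have $\rho(U-V)=u/b+O(\psi_0)+o(1)$. Elsewhere $\tilde W=o(1)$, and so $\rho(U-V)=\vartheta\alpha_2^0+o(1)$. Since $\sup|u/b|<1$ and $\sup|m_e|<1$, condition \eqref{S} holds for small $\psi_0$ and $\eps$.

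{\it Step 2 (the residual).} Write $\mathcal J=\Phi(\bm j)$ as a function of the jet
\[
\bm j=(\bm W,\p_x\bm W,D\bm W,\p_t\bm\alpha,D^2\bm W).
\]
It is affine in the last two entries, with coefficients depending only on $\bm W$. Let $\bm j^0(\psi)=(\bm W^0,\p_x\bm W^0,0,\p_t\alpha^0,0)$, and let $\tilde{\bm j}$ be the jet of $\tilde W$ computed with $\eps=0$. The ideal equations and the layer equations say, respectively, that
\[
D\cdot\Phi(\bm j^0(\eps\eta))=0,\qquad \Phi(\bm j^0(0)+\tilde{\bm j})=\Phi(\bm j^0(0)).
\]
The jet of $\bm W^a$ is $\bm j^0(\eps\eta)+\tilde{\bm j}+\bm e$. The error $\bm e$ consists of terms containing $\mathcal K$, terms with a factor $\eps\p_x$ acting on $\tilde W$, and $\eps^i(\nabla^i\bm W^0)(\eps\eta)$ for $i=1,2$. Its first three entries are $O(\eps^{1/2})$ in $L^\infty$. Take $R=\mathcal J[\bm W^a]-\Phi(\bm j^0(\eps\eta))$. The mean value theorem gives
\[
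|R|\lesssim|\bm e|+\big(\eps^{1/2}+\min(1,\eps\eta)\big)|\tilde{\bm j}|,
\]
and likewise for the $x$-derivatives. By dominated convergence,
\[
\delta_\eps:=\eps^{1/2}+\norm R_{L^8H^{10}}\to0,
\]
and $\delta_\eps\lesssim\eps^{1/2}$ if the layer is localized. Proposition \ref{exist}, with $W(0)=0$, gives a solution of \eqref{sys} on $[0,T]$ with $\norm W_{L^\infty}\lesssim\delta_\eps$. It corresponds to a solution of \eqref{mhd} in the stated class. Uniqueness in that class follows from the usual $L^2$ estimate for a difference.

{\it Step 3 (return to $y$).} We have $\min(1,\eps\eta)|\tilde W|\lesssim\delta'_\eps$, where $\delta'_\eps\to0$, and $\delta'_\eps=\eps$ is admissible for a localized layer. So \eqref{back} gives, at the point with coordinates $(x,\eta)$,
\[
(\bm u^\eps,\bm B^\eps)=(\bm u^0,\bm B^0)\big|_{y=y^0}+(\tilde u\,\bm e_1,\tilde b\,\bm e_1)(\eta)+O(\delta_\eps+\delta'_\eps).
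\]
Here $y^0=\int_0^{\eps\eta}\gamma_2^0\,d\psi$, whereas the true height is
\[
y=y^0+\mathcal K\tilde\rho+\eps\int_0^\eta\gamma_2\,d\eta' .
\]
The last term has zero mean in $x$, because $\gamma_t=-\alpha_x$ and $\gamma(0)=0$. Its $x$-derivative is $\gamma_1$. Hence $|y-y^0|\lesssim\delta_\eps$.

Similarly, $Y=\int_0^\eta b^{-1}d\eta'$ satisfies $|y/\eps-Y|\lesssim(\delta_\eps+\eps\eta)\eta$, and $\eta\simeq Y\simeq y/\eps$. The profiles $\tilde u,\tilde b$ are Lipschitz in $Y$ and tend to zero uniformly at infinity. This proves \eqref{exp}. For a localized layer, the profiles and their $Y$-derivatives are $O(\langle Y\rangle^{-1})$. Treating $\eta\le\eps^{-1/2}$ and $\eta\ge\eps^{-1/2}$ separately gives the rate.
\end{proof}

For Corollary \ref{cor}(i), the classical local theory \cite{Sec} provides an outer flow. Apply Lemma \ref{loc} with $(\tilde u,\tilde b)|_{t=0}=0$, and then Theorem \ref{th1}. Part (ii) follows in the same way once Theorem \ref{th2} is proved.

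\section{Estimate on the auxiliary function $Q$: global layers}\label{s6}

In this section $\eps=0$, and constants depend only on $M$ unless we say otherwise. Let $\beta=b/b_s=1+f$, and define
\[
\mathcal T=\p_t+u\p_x,\qquad Z=\beta\p_x,\qquad\p_Y=b\p_\eta .
\]
Integrals are taken against $b^{-1}dx\,d\eta$. For this measure $Z$ and $\p_Y$ are divergence free, and $\frac d{dt}\int q=\int\mathcal Tq$. The system \eqref{bl} becomes
\begin{equation}\label{lag}
\mathcal Tu-b_s^2Zf=\p_Y^2u,\qquad\mathcal Tf=Zu,\qquad (u,f)|_{\eta=0}=0,
\end{equation}
and we have
\begin{equation}\label{commut}
[\mathcal T,Z]=0,\qquad [Z,\p_Y]=\beta^{-1}\big((Zf)\p_Y-(\p_Yf)Z\big).
\end{equation}
The first identity in \eqref{commut} is the cancellation mechanism.

The linear good unknown must now be corrected. Indeed, the equation for $\p_Y^2f$ contains $Zu\,\p_Y^2f$, and the dissipation does not control its second factor. We use
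\[
Q=\beta^{-3}\p_Y^2f-\tfrac32\beta^{-4}(\p_Yf)^2,\qquad w=\p_Yu,\qquad J=\beta^{-2}\p_Yf .
\]
By Appendix \ref{appB},
\begin{equation}\label{Qeq}
\mathcal TJ=Z(\beta^{-2}w),\qquad\mathcal TQ=Z(\beta^{-3}\p_Y^2u)+S,\qquad S=-3\beta^{-2}w\,ZJ .
\end{equation}
Both factors $w$ and $ZJ$ are controlled by the dissipation.

Write $q_n=Z^nq$, and set
\begin{gather*}
\mathsf E=\sum_{n\le12}\norm{(u_n,f_n)}^2+\sum_{n\le11}\norm{(w_n,Q_n)}^2,\qquad \mathsf D=\mathsf D_1+\mathsf D_2+\mathsf D_3,\\
\mathsf D_1=\sum_{n\le12}\norm{\p_Yu_n}^2,\qquad\mathsf D_2=\sum_{n\le12}\norm{\p_Yf_n}^2,\qquad\mathsf D_3=\sum_{n\le11}\norm{\p_Yw_n}^2 .
\end{gather*}
We bootstrap on the smallness of $\norm{(u,f)}_{12}+\norm{\p_\eta u}_{11}+\norm{\p_\eta^2f}_{11}$. Under this assumption that norm is comparable to $\mathsf E^{1/2}$. The reason is that $H^{11}_xH^1_\eta$ is an algebra acting on $H^{11}_xL^2_\eta$, and $Q=b_s\p_\eta(b_s\p_\eta f)$ up to quadratic terms.

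\begin{lemma}\label{tri}
Let $z_1,\dots,z_k$ be of the form $u_n$ or $f_n$ with $n\le12$, and let the sum of the indices be at most $24$. Let $\Gamma(\eta,f)$ satisfy $|\Gamma|+|\p_f\Gamma|+\langle\eta\rangle|\p_\eta\Gamma|\lesssim1$. If $k\ge3$, then
\[
\Big|\int\Gamma\,(\p_Yz_1)(\p_Yz_2)z_3\cdots z_k\Big|+\Big|\int\Gamma\,(\p_Y^2z_1)z_2\cdots z_k\Big|\lesssim\mathsf E^{1/2}\mathsf D .
\]
If $k\ge2$ and the sum of the indices is at most $12$, then $\norm{(\p_Yz_1)z_2\cdots z_k}\lesssim(\mathsf{ED})^{1/2}$.
\end{lemma}

\begin{proof}
Every factor satisfies, by Hardy's inequality and \eqref{sob},
\[
\norm{(\p_Yz,z/\eta)}\lesssim\mathsf D^{1/2},\qquad\norm z_{L^2_xL^\infty_\eta}\lesssim(\mathsf{ED})^{1/4}.
\]
Call a factor low if its index is at most $10$. A low factor also satisfies
\[
\norm z_{L^\infty}\lesssim\min\big(\mathsf E^{1/2},(\mathsf{ED})^{1/4}\big),\qquad\norm{(\p_Yz,z/\eta)}_{L^\infty_xL^2_\eta}\lesssim\min(\mathsf E,\mathsf D)^{1/2}.
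\]
At most two factors are not low. In the first integral, put the differentiated factors in $L^2_\eta$ and the others in $L^\infty_\eta$. According as none, one or two of the undifferentiated factors are not low, we obtain $\mathsf E^{1/2}\mathsf D$, $\mathsf E^{1/2}\mathsf D$ or $\mathsf{ED}$.

Integration by parts reduces the second integral to the first. When the derivative falls on $\Gamma$ through $\eta$, the factor $z_2/\eta$ takes the place of $\p_Yz_2$. The last claim follows from the same bounds, since only one factor can fail to be low.
\end{proof}

By \eqref{commut}, commuting $Z$ with $\p_Y$ creates an extra factor and preserves the number of derivatives of each kind. Lemma \ref{tri} therefore applies to the resulting terms. In particular, for $n\le11$,
\begin{equation}\label{wb}
\norm{w_n}\lesssim\mathsf D_1^{1/2}+(\mathsf{ED})^{1/2},\qquad\norm{w_n}_{L^2_xL^\infty_\eta}+\norm{J_{n+1}}\lesssim\mathsf D^{1/2}.
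\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
{\it Step 1 (estimate on $u$ and $f$).} Apply $Z^n$ to \eqref{lag} and test with $(u_n,b_s^2f_n)$. The coupling terms cancel. By Lemma \ref{tri},
\begin{equation}\label{g1}
\frac12\frac d{dt}\sum_{n\le12}\int\big(u_n^2+b_s^2f_n^2\big)+c_0\mathsf D_1\le C\mathsf E^{1/2}\mathsf D .
\end{equation}

{\it Step 2 (estimate on $w$).} Since $[\mathcal T,\p_Y]u=0$, we have $\mathcal Tw=\p_Y(b_s^2f_1)+\p_Y^2w$. By \eqref{lag}, $\p_Yw=0$ on the wall. These identities are used in weak form, which is justified by mollifying in time.

Let $n\le11$. Hardy's inequality and Lemma \ref{tri} give
\[
\norm{Z^n\p_Y(b_s^2f_1)}\lesssim\mathsf D_2^{1/2}+(\mathsf{ED})^{1/2}.
\]
In $\int w_nZ^n\p_Y^2w$, commute the outer $\p_Y$ to the left and integrate by parts. This gives $-\int(\p_Yw_n)^2$ plus commutators. Each commutator contains two factors of the form $w_j$ or $\p_Yw_j$, and at least one factor $f_i$ or $\p_Yf_i$ with $i\le11$. The latter are $O(\mathsf E^{1/2})$ in $L^2_xL^\infty_\eta$. Hence
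\begin{equation}\label{g2}
\frac12\frac d{dt}\sum_{n\le11}\int w_n^2+c_0\mathsf D_3\le C(\mathsf D_1+\mathsf D_2)+C\mathsf E^{1/2}\mathsf D .
\end{equation}

{\it Step 3 (estimate on $Q$).} Let $r_n=Z^{n+1}(\beta^{-3}u)$ for $n\le11$. By \eqref{lag} and \eqref{Qeq},
\[
\mathcal T(Q_n-r_n)=H_{n+1}+S_n,\qquad H=3\beta^{-4}uu_1-b_s^2\beta^{-3}f_1 .
\]
It follows that
\begin{multline*}
\frac d{dt}\int b_s^{-2}\big(\tfrac12Q_n^2-Q_nr_n\big)=-\int b_s^{-2}Q_{n+1}H_n\\
-\int b_s^{-2}r_nZ^{n+1}(\beta^{-3}\p_Y^2u)+\int b_s^{-2}(Q_n-r_n)S_n .
\end{multline*}
The quadratic parts of the first two terms on the right are
\[
\int f_{n+1}\p_Y^2f_{n+1}=-\int(\p_Yf_{n+1})^2,\qquad\int\p_Y(b_s^{-2}u_{n+1})\,\p_Yu_{n+1}\lesssim\mathsf D_1 .
\]
Their other parts are $O(\mathsf E^{1/2}\mathsf D)$ by Lemma \ref{tri}. So is the third term, because \eqref{wb} gives $\norm{S_n}\lesssim\mathsf D$.

It remains to recover the term $n=0$ of $\mathsf D_2$. The mean of $1/b$ in $x$ is conserved by \eqref{bl}, so $1/\beta$ has mean one. Poincar\'e's inequality for $\p_\eta(1/\beta)$ gives $\norm{\p_Yf}\lesssim\norm{\p_Yf_1}+(\mathsf{ED})^{1/2}$. Thus
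\begin{equation}\label{g3}
\frac d{dt}\sum_{n\le11}\int b_s^{-2}\big(\tfrac12Q_n^2-Q_nr_n\big)+c_0\mathsf D_2\le C\mathsf D_1+C\mathsf E^{1/2}\mathsf D .
\end{equation}
Add \eqref{g1}, $\iota$ times \eqref{g3}, and $\iota^2$ times \eqref{g2}, with $\iota>0$ small. The resulting energy is comparable to $\mathsf E$. For small $\delta_0$ the bootstrap closes, and
\begin{equation}\label{glob}
\mathsf E(t)+\int_0^t\mathsf D\,ds\le C\delta^2,\qquad |u|\le b/2 .
\end{equation}

{\it Step 4 (continuation).} Lemma \ref{loc} gives a local solution. Suppose its lifespan $T^*$ is finite, and allow constants to depend on $T^*$ and the data. With $m=u/b$ and $\rho=1/b$,
\[
\p_tm-\p_\eta(\rho^{-2}\p_\eta m)=-\p_x\frac{m^2-1}\rho-\p_\eta(\rho^{-3}m\,\p_\eta\rho).
\]
By \eqref{glob}, the right side is bounded in $\norm\cdot_{10}$. Apply Lemma \ref{par} successively to $\p_x^nm$. This shows that $\tn W_9<\infty$ on $[0,T^*)$, where the reference state is $(0,\bm e_2)$. Theorem \ref{apriori} then gives $W\in\mathcal X_{T^*}$.

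Extend $m$ past $T^*$ by even reflection in time, and extend $\rho$ by $\p_t\rho=-\p_xm$. This defines a reference state on $[0,T^*+\tau]$ whose residual vanishes before $T^*$. Its $I_{10}$ therefore tends to zero with $\tau$. Proposition \ref{exist} continues the solution beyond $T^*$, a contradiction.

{\it Step 5 (relaxation).} The function $\int(w^2+J^2)$ is integrable in time by \eqref{glob}. Its derivative is at most $C\mathsf D$, by Step 2 and \eqref{Qeq}. Hence it tends to zero. Finally,
\[
\norm{(u,f)}_{L^\infty}^2\lesssim\norm{(u,f)}_2\,\norm{\p_\eta(u,f)}\to0 .\qedhere
\]
\end{proof}

\appendix

\section{Equations for $\bm\alpha$ and $\bm\gamma$}\label{appA}

We first use unscaled variables. Thus $y=h(t,x,\psi)$, $\bm u=(\p_y\phi,-\p_x\phi)$, and $(\bm\alpha,\bm\gamma)=(\nabla\phi,\nabla h)$ with $\nabla=(\p_x,\p_\psi)$. The induction equation says that $\psi$ is transported by $\bm u$. This is equivalent to $h_t+\phi_x=0$. Moreover $u_1=U$, and the chain rule gives
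\begin{gather*}
\p_t+\bm u\cdot\nabla_{x,y}=\p_t+U\p_x,\qquad\bm B\cdot\nabla_{x,y}=\rho^{-1}\p_x,\qquad\rho_t+(\rho U)_x=0,\\
\Delta_{x,y}q=\rho^{-1}\nabla\cdot(A\nabla q)=a:\nabla^2q+(\Delta_{x,y}\psi)\,\p_\psi q .
\end{gather*}
Taking $q=h$ and then $q=\phi$, we find
\[
j:=\Delta_{x,y}\psi=-\rho^{-2}A:\nabla\bm\gamma,\qquad\bm\omega:=\Delta_{x,y}\phi=a:(\nabla\bm\alpha-U\nabla\bm\gamma).
\]
The curl of the momentum equation is therefore
\begin{equation}\label{curl}
\p_t(\rho\bm\omega)+\p_x(\bm\alpha_2\bm\omega-j)=\eps^2\nabla\cdot(A\nabla\bm\omega).
\end{equation}
Let $\ell(\bm\alpha,\bm\gamma)=\frac12(A\bm\alpha\cdot\bm\alpha-A_{22})$. Direct differentiation gives
\[
\ell_{\alpha\alpha}=A,\qquad\ell_{\alpha\gamma}+\ell_{\gamma\alpha}=-2UA,\qquad\ell_{\gamma\gamma}=-cA .
\]
Since $\nabla\bm\alpha$ and $\nabla\bm\gamma$ are symmetric, we get $\rho\bm\omega=\nabla\cdot\ell_\alpha$ and
\[
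\bm\alpha_2\bm\omega-j=UA:\nabla\bm\alpha+cA:\nabla\bm\gamma=-\nabla\cdot\ell_\gamma .
\]
Because $\bm\gamma_t=-\bm\alpha_x$, the left side of \eqref{curl} equals
\[
\nabla\cdot(\p_t\ell_\alpha-\p_x\ell_\gamma)=\nabla\cdot A\big(\bm\alpha_t+2U\bm\alpha_x+c\,\bm\gamma_x\big).
\]
Substituting $\nabla=\eps^{-1}D$ and rescaling $\bm\omega$ by $\eps$ gives \eqref{sys}. Conversely, a curl free $L^2$ field on $\Omega$ has zero circulation. It is therefore a gradient, and this recovers the pressure.

\section{Equations for $J$ and $Q$}\label{appB}

Let $\p_*=b_s\p_\eta=\beta^{-1}\p_Y$ and $K=\beta^{-2}w$. Then
\[
[\mathcal T,\p_*]=-KZ,\qquad[Z,\p_*]=-JZ .
\]
Since $[\mathcal T,Z]=0$, the Jacobi identity gives $\mathcal TJ=ZK$. Consequently
\[
\mathcal T\p_*J=Z\p_*K+J\,ZK-K\,ZJ .
\]
Now $\p_*K=\beta^{-3}\p_Y^2u-2JK$ and $Q=\p_*J+\frac12J^2$. Adding $\frac12\mathcal T(J^2)=J\,ZK$ to the last identity yields
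\[
\mathcal TQ=Z(\beta^{-3}\p_Y^2u)-3K\,ZJ,
\]
which is \eqref{Qeq}.

\end{document}
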